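\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mat}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sing}{Sing}
\newcommand{\abs}[1]{\Bigl\lvert\,#1\,\Bigr\rvert}
\newcommand{\card}[1]{\lvert#1\rvert}

\begin{document}

\title[Random sections and singular complete intersections]
{Random Linear Sections, Power Sums \\
and Number of Points of Singular \\
Complete Intersections}
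\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Ghorpade--Lachaud inequality for the number of
points of a singular complete intersection over a finite field. Averaging
Deligne's estimate over the nonsingular linear sections gives the inequality,
with the required leading coefficient, over large extensions of the base
field. A recurrence argument for power sums then brings it down to the base
field itself. This proof uses no Lefschetz theorem for singular varieties, and
it does not need irreducibility. We check separately that the second
coefficient it produces is never larger than the original one. The effective
Lang--Weil inequality is obtained as a by-product.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The main purpose of this note is to give a short proof of the inequality
\begin{equation}
\label{Main}
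\abs{\card{X(\FF_q)} - \pi_n(q)} \leq
b'_{n-s-1}(N-s-1,\mathbf{d})\, q^{(n+s+1)/2} + C_s(X)\, q^{(n+s)/2},
\end{equation}
due to Ghorpade and Lachaud \cite[Thm.~6.1]{GL} (see Theorem \ref{MainThm}).
In this formula $X \subset \PP^N$ is a complete intersection over $\FF_q$, of
dimension $n = N - r$ and multidegree $\mathbf{d} = (d_1, \dots, d_r)$, and
$\dim \sing X \leq s \leq n-1$. We have put $\pi_n(q) = 1 + q + \dots + q^n$,
and $b'_j(M,\mathbf{d})$ stands for the primitive middle Betti number of a
nonsingular complete intersection of multidegree $\mathbf{d}$ and dimension
$j$ in $\PP^M$. The constant $C_s(X)$ serves for all finite extensions of
$\FF_q$. It vanishes if $s = -1$, and with $\delta = \max d_i$ it satisfies
\begin{equation}
\label{Const}
C_s(X) \leq K, \quad \text{where} \quad
K = 9 \times 2^r \times (r\delta + 3)^{N+1}.
\end{equation}
The proof of \eqref{Main} and \eqref{Const} takes up sections \ref{Sections},
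\ref{Zeta} and \ref{Points}. Our $C_s(X)$ is the number of zeros and poles of
weight at most $n+s$ of a quotient of zeta functions. In \cite{GL} the same
role is played by
\begin{equation}
\label{Beta}
\beta_s(X) = \sum_{i=n}^{n+s} \bigl(b_i(\bar{X}) + \varepsilon_i\bigr),
\end{equation}
where the $b_i(\bar X)$ are the $\ell$-adic Betti numbers and $\varepsilon_i$
is $1$ or $0$ according as $i$ is even or odd. In section \ref{Betti} we verify
that $C_s(X) \leq \beta_s(X) \leq K$, so that nothing in the original estimate
is lost.

A second purpose is to point out that the effective Lang--Weil inequality of
\cite[Thm.~11.1]{GL}, proved there by way of Albanese varieties, follows at
once from the classical one and from section \ref{Zeta} (see Corollary
\ref{LW}).

Let us turn to earlier work. The case $s = -1$ of \eqref{Main} is Deligne's
theorem \cite{Weil1}. In 1991, the order of magnitude $q^{(n+s+1)/2}$ was
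established for singular $X$ by Hooley \cite{Hooley}, using a second moment
over hyperplane sections, and by Katz in the appendix to that paper, using
vanishing cycles. Ghorpade and Lachaud obtained the coefficient
$b' = b'_{n-s-1}(N-s-1,\mathbf{d})$ by extending the Weak Lefschetz Theorem to
singular varieties and determining $H^i(\bar{X},\QQ_\ell)$ for $i < n$ and
$i > n+s+1$. Wan and Zhang \cite{WZ} have since bounded the individual Betti
numbers by means of perverse sheaves. The work closest to ours is that of
Matera, P\'erez and Privitelli \cite{MPP}. They take Hooley's second moment over
sections of codimension $s+1$ and combine it with an effective Bertini theorem.
For $0 \leq s \leq n-2$ and $q$ large, they reach the bound
$(b' + 2\sqrt{\deg X} + 1)\, q^{(n+s+1)/2}$.

Two remarks turn this method into a proof of \eqref{Main} for every $q$. First,
one should use the variance only to control the \emph{singular} sections. These
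are rare, so the variance drops out of the leading coefficient. Secondly, the
terms of largest modulus in a power sum return arbitrarily close to their
initial values. An asymptotic bound for the leading coefficient is therefore an
exact one, and no effective Bertini theorem is needed. Both devices have
precedents. Tao \cite{Tao} and Slavov \cite{Slavov} use random sections for the
Lang--Weil inequality, and Slavov controls the exceptional sections by
Chebyshev's inequality. Locating the roots of a zeta function from asymptotic
counts is classical (compare \cite[Lemma~8.2]{GL}), and so is the recurrence
argument, which goes back to Dirichlet. Wan \cite[\S 5]{Wan} combines the
Hooley--Katz estimate with a bound for the sum of the Betti numbers in order to
make a point count explicit. Our contribution is to put these ideas together
without any loss in the leading coefficient.

The deep results that we quote are Deligne's inequality for nonsingular
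complete intersections, the trace formula with Deligne's theorem on weights,
and Katz's bound for the sum of the Betti numbers. The last two hold for
arbitrary varieties and say nothing about singular loci; both are used in
\cite{GL} as well. The Lefschetz theorems, the Gysin maps and the computation
of the cohomology of $X$ are replaced by Lemma \ref{Average} and Proposition
\ref{Descent}. The comparison with $\beta_s(X)$ is by its nature a statement
about cohomology spaces, and for it we do adapt a vanishing argument from
\cite{GL}. Sections \ref{Sections} to \ref{Points} do not depend on it.

\section{Averaging over Linear Sections}
\label{Sections}

Throughout, $k = \FF_q$, the field $k_m$ is its extension of degree $m$ in an
algebraic closure $\bar{k}$, and $\bar{X} = X \otimes_k \bar{k}$. For a closed
subscheme $X \subset \PP^N_k$ of dimension $n$ we set
$$
\Delta_m(X) = \card{X(k_m)} - \pi_n(q^m) \qquad (m \geq 1).
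$$
We call $X$ a \emph{complete intersection} of multidegree $\mathbf{d}$ if it is
defined, as a scheme, by $r = N - n \geq 1$ forms of positive degrees
$d_1, \dots, d_r$. It then has pure dimension $n$. The empty set has dimension
$-1$. Our starting point is \cite[Thm.~8.1]{Weil1}.

\begin{theorem*}[Deligne's Inequality]
A nonsingular complete intersection $Y \subset \PP^M$ over $\FF_Q$, of
dimension $j$ and multidegree $\mathbf{d}$, satisfies
\begin{equation}
\label{Deligne}
\abs{\card{Y(\FF_Q)} - \pi_j(Q)} \leq b'_j(M,\mathbf{d})\, Q^{j/2}.
\end{equation}
\end{theorem*}

For $j = 0$ this is obvious, since $Y$ has $d = d_1 \cdots d_r$ geometric points
and $b'_0 = d - 1$.

Fix $c \geq 1$, and let $\Mat$ be the affine space of matrices with $c$ rows
and $N+1$ columns. For $A \in \Mat$, let $X_A$ be the subscheme of $X$ given by
the linear equations $Ax = 0$. We include the usual proof of Bertini's Theorem
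in the form that we need.

\begin{lemma}
\label{Bertini}
Let $X \subset \PP^N_k$ be closed of pure dimension $n$, with
$\dim \sing X < c \leq n$. There is a nonzero polynomial $D$ on $\Mat$, with
coefficients in $\bar{k}$, such that if $D(A) \neq 0$, then $A$ has rank $c$
and $X_A$ is nonsingular of dimension $n - c$.
\end{lemma}

\begin{proof}
Call a pair $(x, A) \in \bar{X} \times \Mat$ with $Ax = 0$ \emph{bad} if $x$ is
singular, or if $x$ is nonsingular and the map $T_x\bar{X} \to \bar{k}^c$
induced by $A$ is not onto. For fixed $x$, the matrices with $Ax = 0$ form a
linear space of codimension $c$. So the bad pairs of the first kind have
dimension at most $\dim \sing X + \dim \Mat - c < \dim \Mat$. If $x$ is
nonsingular, this linear space maps onto $\Hom(T_x\bar{X}, \bar{k}^c)$, where
the nonsurjective maps have codimension $n - c + 1$. So the bad pairs of the
second kind have dimension at most $n + \dim \Mat - c - (n-c+1) < \dim \Mat$.
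Hence the matrices occurring in bad pairs lie in a hypersurface $D = 0$. For
any other $A$, the scheme $X_A$, which is nonempty because $c \leq n$, is
nonsingular of dimension $n-c$ by the Jacobian criterion, and $A$ has rank $c$.
\end{proof}

\begin{lemma}
\label{Average}
Let $S$ be a subset of $\PP^N(\FF_Q)$ and put $\mu = \card{S}\, Q^{-c}$. For
$A \in \Mat(\FF_Q)$, let $\nu(A)$ be the number of $x \in S$ with $Ax = 0$. If
$G \subset \Mat(\FF_Q)$ contains a proportion $1 - \eta > 0$ of all the
matrices, then
$$
\abs{\mu - \frac{1}{\card{G}} \sum_{A \in G} \nu(A)} \leq
\frac{\sqrt{\eta \mu}}{1 - \eta}.
$$
\end{lemma}

\begin{proof}
Choose $A$ uniformly in $\Mat(\FF_Q)$. Two distinct points of $S$ are
represented by linearly independent vectors. Hence the events $Ax = 0$, each of
probability $Q^{-c}$, are pairwise independent, which gives $\EE[\nu] = \mu$
and $\EE[(\nu - \mu)^2] \leq \mu$. By the Cauchy--Schwarz inequality,
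$$
\bigl\lvert \EE[(\nu - \mu)\mathbf{1}_G] \bigr\rvert =
\bigl\lvert \EE[(\nu - \mu)(1 - \mathbf{1}_G)] \bigr\rvert \leq
\sqrt{\mu}\,\sqrt{\eta}.
$$
Now divide by $1 - \eta$.
\end{proof}

\begin{proposition}
\label{Asymptotic}
Let $X \subset \PP^N_k$ be a complete intersection of dimension $n$ and
multidegree $\mathbf{d}$. Assume $\dim \sing X \leq s$ with
$0 \leq s \leq n-1$, and put $b' = b'_{n-s-1}(N-s-1,\mathbf{d})$. Then, as
$m \to \infty$,
$$
\card{\Delta_m(X)} \leq b' q^{m(n+s+1)/2} + O\bigl(q^{m(n+s)/2}\bigr).
$$
\end{proposition}

\begin{proof}
Let $c = s+1$ and $Q = q^m$, and take $D$ as in Lemma \ref{Bertini}. We apply
Lemma \ref{Average} to $S = X(k_m)$ and to the set $G$ of $A \in \Mat(k_m)$
with $D(A) \neq 0$. A nonzero polynomial vanishes on a proportion at most
$(\deg D)/Q$ of $\Mat(k_m)$, so $\eta = O(Q^{-1})$. The trivial estimate
$\card{X(k_m)} = O(Q^n)$ \cite[Lemma~1]{LW} gives $\mu = O(Q^{n-c})$.

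For $A \in G$, the section $X_A$ is a nonsingular complete intersection of
multidegree $\mathbf{d}$ in the space $\{Ax = 0\} \simeq \PP^{N-c}$ over $k_m$.
By \eqref{Deligne}, the number $\nu(A) = \card{X_A(k_m)}$ is within
$b' Q^{(n-c)/2}$ of $\pi_{n-c}(Q)$, and so is its mean over $G$. Therefore
$$
\abs{\card{X(k_m)}\, Q^{-c} - \pi_{n-c}(Q)} \leq
b' Q^{(n-c)/2} + O\bigl(Q^{(n-c-1)/2}\bigr).
$$
Multiply by $Q^c$, and observe that
$\pi_n(Q) - Q^c \pi_{n-c}(Q) = \pi_s(Q) = O(Q^{(n+s)/2})$.
\end{proof}

\section{Zeta Functions and Power Sums}
\label{Zeta}

In this section $X \subset \PP^N_k$ is any closed subscheme of dimension $n$
defined by $r \geq 1$ forms of degree at most $\delta$, where $\delta \geq 1$,
and $K$ is given by \eqref{Const}. Fix a prime $\ell$ not dividing $q$ and an
embedding of $\overline{\QQ}_\ell$ in $\CC$. Cohomology has coefficients in
$\QQ_\ell$, and $b_i(\bar{X}) = \dim H^i(\bar{X})$. We quote two general
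results, from \cite[Thm.~VI.13.4]{Milne} and \cite[Cor.~3.3.4]{Weil2} for the
first, and from \cite[Thm.~1 and its Corollary]{Katz} for the second.

\begin{theorem*}[Grothendieck, Deligne]
Let $\omega_{ij}$, $1 \leq j \leq b_i(\bar{X})$, be the eigenvalues of the
geometric Frobenius on $H^i(\bar{X})$. Then
$\card{X(k_m)} = \sum_{i=0}^{2n} (-1)^i \sum_j \omega_{ij}^m$ for all
$m \geq 1$. Each $\omega_{ij}$ has modulus $q^{w/2}$ for some integer
$w \leq i$, called its \emph{weight}.
\end{theorem*}

\begin{theorem*}[Katz]
If $V \subset \Aff^j_{\bar{k}}$ is defined by $r$ polynomials of degree at most
$\delta$, then
$\sum_i \dim H^i_c(V) \leq 6 \times 2^r \times (r\delta + 3)^{j+1}$.
\end{theorem*}

Write $\PP^N = \Aff^0 \sqcup \dots \sqcup \Aff^N$ and $y = r\delta + 3 \geq 4$.
The sum of the compactly supported Betti numbers is subadditive, and
$\sum_{j=1}^N y^{j+1} \leq \frac{4}{3} y^{N+1} - 1$. Katz's bound thus gives
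$\sum_i b_i(\bar{X}) \leq 8 \times 2^r \times y^{N+1}$, whence
\begin{equation}
\label{Total}
n + 1 + \sum_{i} b_i(\bar{X}) \leq K.
\end{equation}

Subtracting $\pi_n(q^m)$ from the trace formula, we have
\begin{equation}
\label{Trace}
\Delta_m(X) = \sum_{i=0}^{2n}
\Bigl( (-1)^i \sum_j \omega_{ij}^m - \varepsilon_i\, q^{mi/2} \Bigr)
= \sum_{\omega \in \Omega} e(\omega)\, \omega^m .
\end{equation}
In the last sum equal terms have been collected, so that the elements of
$\Omega$ are distinct and the $e(\omega)$ are nonzero integers. In terms of
zeta functions,
$Z(X,T)/Z(\PP^n,T) = \prod_\omega (1 - \omega T)^{-e(\omega)}$. Define
$$
\tau(X) = \sum_{\omega \in \Omega} \card{e(\omega)}, \qquad
\tau_w(X) = \sum_{\omega \in \Omega,\ \card{\omega} \leq q^{w/2}}
\card{e(\omega)}.
$$
Thus $\tau(X)$ is the total degree of this quotient, and \eqref{Total} shows
that
\begin{equation}
\label{Tau}
\tau_w(X) \leq \tau(X) \leq n + 1 + \sum_i b_i(\bar{X}) \leq K.
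\end{equation}

\begin{proposition}
\label{Descent}
Let $w$ be an integer and $B$ a real number such that
$$
\limsup_{m \to \infty} \, q^{-mw/2}\, \card{\Delta_m(X)} \leq B.
$$
Then, for every $m \geq 1$,
$$
\card{\Delta_m(X)} \leq B\, q^{mw/2} + \tau_{w-1}(X)\, q^{m(w-1)/2}.
$$
\end{proposition}

\begin{proof}
Let $R = q^{w/2}$. By hypothesis, the power series
$$
\sum_{m \geq 1} \Delta_m(X)\, T^m =
\sum_{\omega \in \Omega} \frac{e(\omega)\, \omega T}{1 - \omega T}
$$
converges for $\card{T} < 1/R$. The right-hand side has a pole at each
$1/\omega$, so $\card{\omega} \leq R$ for all $\omega \in \Omega$. As weights
are integers, either $\card{\omega} = R$ or $\card{\omega} \leq q^{(w-1)/2}$.
Hence
$$
\abs{\Delta_m(X) - R^m u_m} \leq \tau_{w-1}(X)\, q^{m(w-1)/2},
\quad \text{where} \quad
u_m = \sum_{\card{\omega} = R} e(\omega)\, (\omega/R)^m .
$$
In particular $\limsup \card{u_m} \leq B$, and it remains to show that
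$\card{u_m} \leq B$ for every $m$.

The point $z = (\omega/R)_{\card{\omega} = R}$ lies in a compact torus. Choose
a convergent sequence of powers $z^{a_j}$ such that $t_j = a_{j+1} - a_j$ tends
to infinity. Then $z^{t_j} \to 1$. For fixed $m$ it follows that
$u_m = \lim_j u_{m + t_j}$, and so $\card{u_m} \leq B$.
\end{proof}

\section{The Inequality for Complete Intersections}
\label{Points}

We can now prove the main result. The scheme $X$ is not assumed to be
irreducible.

\begin{theorem}
\label{MainThm}
Let $X \subset \PP^N_k$ be a complete intersection of dimension $n = N - r$ and
multidegree $\mathbf{d} = (d_1, \dots, d_r)$, let $\delta = \max d_i$, and let
$s$ be an integer with $\dim \sing X \leq s \leq n-1$. Put $C_{-1}(X) = 0$, and
$C_s(X) = \tau_{n+s}(X)$ if $s \geq 0$. Then over every finite extension
$\FF_Q$ of $k$, including $k$ itself,
$$
\abs{\card{X(\FF_Q)} - \pi_n(Q)} \leq
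b'_{n-s-1}(N-s-1,\mathbf{d})\, Q^{(n+s+1)/2} + C_s(X)\, Q^{(n+s)/2}.
$$
Moreover,
$C_s(X) \leq \tau(X) \leq 9 \times 2^r \times (r\delta + 3)^{N+1}$.
\end{theorem}

\begin{proof}
For $s = -1$ the inequality is \eqref{Deligne}. For $s \geq 0$, Proposition
\ref{Asymptotic} allows us to apply Proposition \ref{Descent} with $w = n+s+1$
and $B = b'_{n-s-1}(N-s-1,\mathbf{d})$. The last assertion is \eqref{Tau}.
\end{proof}

Proposition \ref{Descent} makes the Lang--Weil inequality effective in the same
way.

\begin{corollary}
\label{LW}
Let $X \subset \PP^N_k$ be a geometrically integral closed subscheme of
dimension $n \geq 1$ and degree $d$, defined by $r \geq 1$ forms of degree at
most $\delta$. Then
$$
\abs{\card{X(k)} - \pi_n(q)} \leq (d-1)(d-2)\, q^{n - (1/2)} + C\, q^{n-1},
$$
where $C = n + 1 + \sum_i b_i(\bar{X}) \leq
9 \times 2^r \times (r\delta + 3)^{N+1}$.
\end{corollary}

\begin{proof}
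By \cite[Thm.~1]{LW},
$\card{\Delta_m(X)} \leq (d-1)(d-2)\, q^{m(n - 1/2)} + O(q^{m(n-1)})$. Apply
Proposition \ref{Descent} with $w = 2n-1$, and then \eqref{Tau}.
\end{proof}

\section{Comparison with the Betti Numbers}
\label{Betti}

It remains to see that our constant is at most the constant $\beta_s(X)$ of
\eqref{Beta}. The argument is adapted from the proofs of
\cite[Thm.~2.1, Prop.~3.2 and Prop.~8.7]{GL}. Since only weights are at issue,
we need neither a nonsingular section nor a Gysin map. We use two standard
facts.
\begin{enumerate}
\item[(A)] (Artin.) If a separated scheme $W$ of finite type over $\bar{k}$ is
a union of $t$ affine open sets, then $H^i(W) = 0$ for $i \geq \dim W + t$.
This is \cite[Thm.~VI.7.2]{Milne} combined with the Mayer--Vietoris sequence.
\item[(P)] (Poincar\'e Duality, \cite[XVIII, 3.1 and 3.2]{SGA4}.) If $W$ is
smooth of pure dimension $v$ over $k$ and $Y \subset W$ is closed, there is a
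Galois-equivariant isomorphism
$H^i_{\bar{Y}}(\bar{W}) \simeq H^{2v-i}_c(\bar{Y})^{\vee}(-v)$.
\end{enumerate}

\begin{lemma}
\label{Dual}
Let $V \subset \PP^N_k$ be closed of pure dimension $v$. Let $Y \subset V$ be
cut out by $t$ forms of positive degree over $k$, and assume
$Y \cap \sing V = \emptyset$. Then there is a Galois-equivariant map
$$
H^{2v-i}(\bar{Y})^{\vee}(-v) \longrightarrow H^i(\bar{V})
$$
which is onto for $i \geq v + t$ and bijective for $i > v + t$.
\end{lemma}

\begin{proof}
The complement of $Y$ in $V$ is a union of $t$ affine open sets. By (A) and the
exact sequence of cohomology with supports, the map
$H^i_{\bar{Y}}(\bar{V}) \to H^i(\bar{V})$ is onto for $i \geq v+t$ and
bijective for $i > v+t$. By excision, its source is unchanged if $V$ is
replaced by $V \setminus \sing V$. Now apply (P), noting that $Y$ is proper.
\end{proof}

\begin{proposition}
\label{Compare}
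Under the hypotheses of Theorem \ref{MainThm}, if $s \geq 0$, then
$$
C_s(X) \leq \beta_s(X) \leq 9 \times 2^r \times (r\delta + 3)^{N+1}.
$$
Consequently the inequality of that theorem also holds with $\beta_s(X)$, which
depends only on $\bar{X}$, in place of $C_s(X)$.
\end{proposition}

\begin{proof}
The second inequality follows from \eqref{Total}. For the first, note that the
$i$-th bracket in \eqref{Trace} has $b_i(\bar{X}) + \varepsilon_i$ terms. It is
therefore enough to show that the brackets with $i < n$ vanish, and that those
with $i > n+s$ involve only weights greater than $n+s$.

Let $i < n$, so that $2N - i > N + r$. Lemma \ref{Dual} for the pair
$X \subset \PP^N$ gives
$H^i(\bar{X})^{\vee}(-N) \simeq H^{2N-i}(\PP^N_{\bar{k}})$. Hence
$H^i(\bar{X})$ is zero for $i$ odd, and is a line with eigenvalue $q^{i/2}$ for
$i$ even. In both cases the bracket vanishes.

Let $i > n+s$. By prime avoidance, there are $s+1$ forms of positive degree over
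$k$ with no common zero on $\sing X$. Let $Y$ be their zero locus in $X$. By
Lemma \ref{Dual}, each $\omega_{ij}$ equals $q^n/\alpha$ for some eigenvalue
$\alpha$ on $H^{2n-i}(\bar{Y})$. As $\alpha$ has weight at most $2n - i$, the
weight of $\omega_{ij}$ is at least $i$. The remaining term
$\varepsilon_i\, q^{mi/2}$ of the bracket, if present, has weight $i$.
\end{proof}

\begin{remark}
As printed, \cite[Thm.~6.1]{GL} also asserts that $\beta_s(X) \leq \tau(X)$.
This is false in general, because of cancellations in the zeta function. The
cone $x_0 x_1 = x_2^2$ in $\PP^3$ has $n = 2$ and $s = 0$, and it has exactly
$\pi_2(Q)$ points over every $\FF_Q$. So $\tau(X) = 0$, whereas
$\beta_0(X) \geq \varepsilon_2 = 1$. The slip does not affect the estimate.
Theorem \ref{MainThm} and Proposition \ref{Compare} show that \eqref{Main}
holds with a constant which is at most both $\beta_s(X)$ and $\tau(X)$, and
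that each of these is at most $K$.
\end{remark}

\end{document}
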